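# Validity of mean-field magnetohydrodynamics: the nonlinear α-effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conducting fluid which is stirred on a small scale $\varepsilon$ is expected to obey, on scales of order one, the mean-field equations
$$\partial_tU+\operatorname{div}\big(U\otimes U-B\otimes B+\mathcal R(U,B)\big)+\nabla p=0,\qquad \partial_tB=\operatorname{curl}\big(U\times B+\mathcal E(U,B)\big).$$
When the mean fields act back on the small scales, this system is nonlinear, of first order and in general ill-posed. We derive it from the three-dimensional incompressible MHD equations with spatially periodic forcing, at fixed Reynolds numbers, for analytic mean fields of order one and on an $\varepsilon$-independent time interval. If the small-scale flow is stable within its period cell, the initial data need no preparation. If it is steady and merely nondegenerate, the result holds for prepared data. An example shows that the error estimate fails in every non-analytic Gevrey class.

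**Keywords.** Mean-field dynamo, α-quenching, AKA effect, validity, homogenization

## 1 Introduction

The incompressible magnetohydrodynamic (MHD) equations
$$
\begin{aligned}
\partial_tu+\operatorname{div}(u\otimes u-b\otimes b)+\nabla p&=\varepsilon\nu\Delta u+\varepsilon^{-1}f(t/\varepsilon,x/\varepsilon),\\
\partial_tb-\operatorname{curl}(u\times b)&=\varepsilon\eta\Delta b,\qquad \operatorname{div}u=\operatorname{div}b=0,
\end{aligned}\tag{1.1}
$$
with $x\in\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$, $\nu,\eta>0$ and $1/\varepsilon\in\mathbb N$, describe the velocity $u$ and the magnetic field $b$ of a fluid stirred on the scale $\varepsilon$. The force $f(s,y)$ is periodic in $y$, solenoidal and of mean zero. In the variables $s=t/\varepsilon$, $y=x/\varepsilon$, the parameter $\varepsilon$ only fixes the size of the domain. Thus $\varepsilon\to0$ is the limit of large scale separation at fixed Reynolds numbers of the small-scale flow.

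Mean-field theory goes back to Parker [16] and to Steenbeck, Krause and Rädler [19]; see [14] for a survey. It predicts that the local averages $U,B$ of $u,b$ satisfy
$$
\begin{aligned}
\partial_tU+\operatorname{div}\big(U\otimes U-B\otimes B+\mathcal R(U,B)\big)+\nabla p&=0,\\
\partial_tB-\operatorname{curl}\big(U\times B+\mathcal E(U,B)\big)&=0,\qquad\operatorname{div}U=\operatorname{div}B=0.
\end{aligned}\tag{1.2}
$$
The stress $\mathcal R$ and the electromotive force $\mathcal E$ are computed from the small-scale flow in the presence of uniform fields $U,B$. The term $\alpha B$ in the linearization of $\mathcal E$ is the α-effect, the standard explanation for the large-scale magnetic fields of planets and stars. Its weakening at large $|B|$ is called α-quenching. For $b=0$, the dependence of $\mathcal R$ on $U$ is the anisotropic kinetic alpha (AKA) effect of Frisch, She and Sulem [7].

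The kinematic theory, in which $u$ is prescribed, is well understood, cf. [3, 17] and more recently [4]. For the full MHD system, Gérard-Varet [9] justified two-scale expansions and proved a nonlinear instability in a regime where the small-scale Reynolds numbers tend to zero with $\varepsilon$. There the limit keeps its diffusion and the α-tensor is the kinematic one. Bouya [1] proved nonlinear instability at finite Reynolds number. Quenching laws and the nonlinear AKA equations have been obtained by formal expansions [7, 10]. Linear and weakly nonlinear expansions about general MHD states can be found in [5, 21]. To our knowledge, convergence to (1.2) has not been proved for mean fields of order one at fixed Reynolds numbers, even when $b=0$.

The obstacle is the α-effect itself. The equation $\partial_tB=\alpha\operatorname{curl}B$ has the growth rate $|\alpha||k|$ at the wave vector $k$. So (1.2) is ill-posed, and (1.1) has growth rates of order $1/\varepsilon$. With an expansion of finite order, Grönwall's inequality only reaches times of order $\varepsilon|\log\varepsilon|$.

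In this paper we justify (1.2) for analytic data on a time interval independent of $\varepsilon$.

* If the small-scale flow is stable under perturbations of its own period, we obtain error estimates which include the initial layer (Theorems 6.1 and 6.2). For forces below a fixed threshold this covers analytic mean fields of any size (Corollary 6.3).
* If the small-scale flow is steady and nondegenerate, but possibly unstable, solutions of (1.2) are still limits of solutions of (1.1) (Theorem 6.4). This covers ABC forcing at all Reynolds numbers outside a discrete set.
* The error estimate fails in every non-analytic Gevrey class, and its time of validity has the optimal dependence on the radius of analyticity (Proposition 9.1).

We work with an exponential Fourier weight which decreases in time. Such weights were used for the Euler limit of the Boltzmann equation [15, 20]. Haas, de Rijk and Schneider [11, 12] used them to damp neutral modes whose nonlinearity carries a derivative, and they play this role here too. In those works one linearizes about a state which is independent of the slow variables and uses its spectral decomposition. Our background varies by order one in $x$ and may depend on time in an arbitrary way. We therefore argue differently. In the weighted norm, the whole Duhamel operator of (1.1) is a small perturbation of that of the uncoupled period cells, and the uncoupled problem can be inverted in that norm by causality.

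In §2 we introduce the two-scale equations, and in §3 the small-scale flows which we admit. The mean-field equations are derived formally in §4. The function spaces are given in §5 and the results in §6. The proofs occupy §7 and §8. In §9 we discuss an example and the limits of the approximation. Two technical lemmas are proved in an appendix.

**Notation.** The letters $C,c$ stand for positive constants which do not depend on $\varepsilon$. We write $(\operatorname{div}A)_i=\sum_j\partial_jA_{ij}$ and $d=\min(\nu,\eta)$. A pair $(u,b)$ is called solenoidal if both components are. The average over $y\in\mathbb T$ is $\Pi$, and $\Pi^\perp=I-\Pi$.

## 2 The two-scale equations

Put $w=(u,b)$, $F=(f,0)$ and $D=\operatorname{diag}(\nu I,\eta I)$. Let $Q$ be the symmetric complex-bilinear map with
$$Q(w,w)=(u\otimes u-b\otimes b,\ b\otimes u-u\otimes b).$$
For $\xi\in\mathbb R^3$ let $P(\xi)$ be the orthogonal projection onto $\xi^\perp$, and set
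$$M(\xi)(A_1,A_2)=i\big(P(\xi)A_1\xi,\ P(\xi)A_2\xi\big).$$
The symbol $M$ is homogeneous of degree one and smooth away from the origin, hence globally Lipschitz. We denote the associated Fourier multipliers by $M_x$ and $M_y$. After elimination of the pressure, (1.1) reads
$$\partial_tw=\varepsilon D\Delta w-M_xQ(w,w)+\varepsilon^{-1}F(t/\varepsilon,x/\varepsilon).\tag{2.1}$$
Solutions are understood in the mild sense. Bounded mild solutions are unique and can be continued as long as they stay bounded.

Let $H=H^2(\mathbb T_y)$, with norm $\|\cdot\|$. There is an absolute constant $C_1$ with $\|Q(v,w)\|\le C_1\|v\|\|w\|$. We set
$$X=C_b([0,\infty),H)$$
and assume throughout that $F\in X$.

We look for solutions of the form $w=v^\sharp$, where $v=v(t,x,y)$ and $v^\sharp(t,x)=v(t,x,x/\varepsilon)$. The mode $e^{ik\cdot x+in\cdot y}$ then has the physical wave vector $(n+\varepsilon k)/\varepsilon$. For $\theta\in\mathbb R^3$ let $S_\theta(s)$ and $K_\theta(s)$ be the multipliers on $H$ with symbols
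$$e^{-D|n+\theta|^2s}\qquad\text{and}\qquad e^{-D|n+\theta|^2s}M(n+\theta).$$
Writing $h_k\in H$ for the Fourier coefficients of $h$ with respect to $x$, we define
$$(\mathcal S^\varepsilon g)_k(t)=S_{\varepsilon k}(t/\varepsilon)g_k,\qquad(\mathcal K^\varepsilon h)_k(t)=\frac1\varepsilon\int_0^tK_{\varepsilon k}\Big(\frac{t-t'}\varepsilon\Big)h_k(t')\,dt'.$$
Let $Z(s)=\int_0^sS_0(s-s')F(s')\,ds'$ and $Z^\varepsilon(t)=Z(t/\varepsilon)$. Since $\Pi F=0$, we have $Z\in X$. The two-scale equation is
$$v=\mathcal S^\varepsilon g-\mathcal K^\varepsilon Q(v,v)+Z^\varepsilon.\tag{2.2}$$
If $\sum_k\sup_t\|v_k(t)\|<\infty$, the Fourier series of $v$ in $(x,y)$ converges absolutely. In that case (2.2) implies, term by term, that $v^\sharp$ solves (2.1) with initial value $g^\sharp$.

Replacing the index $\varepsilon k$ by $0$ gives operators $\mathcal S_0^\varepsilon$ and $\mathcal K_0^\varepsilon$ in which $x$ is only a parameter. They belong to the *cell problem*
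$$\partial_sW=D\Delta_yW-M_yQ(W,W)+F(s).\tag{2.3}$$
Its mild form is
$$W=S_0(\cdot)W(0)-\mathcal KQ(W,W)+Z,\qquad(\mathcal Kh)(s)=\int_0^sK_0(s-s')h(s')\,ds'.\tag{2.4}$$
By Lemma A.1, $\mathcal K$ is bounded on $X$. The mean $\Pi W$ is conserved. We write $\mathcal W(\phi)$ for the solution with initial value $\phi\in H$.

## 3 Determining the admissible cell flows

A *cell flow* is a real solenoidal solution $W\in X$ of (2.3). It is called *stable* if there are $C_s,\gamma_s>0$ such that all solenoidal mean-zero solutions of
$$\partial_sr=D\Delta_yr-2M_yQ(W,r)\tag{3.1}$$
on an interval $[s',\infty)$, $s'\ge0$, satisfy $\|r(s)\|\le C_se^{-\gamma_s(s-s')}\|r(s')\|$. Nothing is required of perturbations with a longer period, and these may well grow.

For steady $f$ put $G=(-D\Delta_y)^{-1}\Pi^\perp$. The steady cell flows with mean $m\in\mathbb R^6$ are the real solutions of
$$W=m+G\big(F-M_yQ(W,W)\big).\tag{3.2}$$
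Such a flow is called *nondegenerate* if (3.1) has no nontrivial steady solenoidal solution of mean zero. Since $GM_y$ is compact, this means that $I+2GM_yQ(W,\cdot)$ is invertible on $H$. By the implicit function theorem, a nondegenerate flow lies on a locally unique analytic branch $m\mapsto W_m$.

For moderate forces, stability holds regardless of the size of the mean.

**Lemma 3.1.** *Let $r_0=d/(4C_1)$ and assume*
$$\sup_s\|f(s)\|\le d^2/(8C_1).\tag{3.3}$$
*If $\phi\in H$ is real and solenoidal with $\|\Pi^\perp\phi\|\le r_0$, then $W=\mathcal W(\phi)$ is a stable cell flow. It satisfies $\|\Pi^\perp W(s)\|\le r_0$ for all $s$, and*
$$\limsup_{s\to\infty}\|\Pi^\perp W(s)\|\le\frac4{3d}\sup_s\|f(s)\|<r_0 .$$
*Two such flows with the same mean satisfy $\|W(s)-\widetilde W(s)\|\le e^{-ds/2}\|W(0)-\widetilde W(0)\|$.*

**Proof.** Write $W=m+w'$ with $m=(U,B)=\Pi\phi$. For solenoidal $w'=(u',b')$ we have
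$$2M_yQ(m,w')=(U\cdot\nabla u'-B\cdot\nabla b',\ U\cdot\nabla b'-B\cdot\nabla u').$$
This operator is skew-symmetric in $H$. Therefore
$$\tfrac12\partial_s\|w'\|^2+d\|\nabla w'\|^2\le C_1\|w'\|^2\|\nabla w'\|+\|f\|\|w'\|.$$
Since $\|w'\|\le\|\nabla w'\|$, we obtain $\partial_s\|w'\|\le-\frac34d\|w'\|+\|f\|$ as long as $\|w'\|\le r_0$. This gives both bounds on $\Pi^\perp W$.

Let $r$ be a solenoidal mean-zero solution of (3.1), or let $r=W-\widetilde W$. The same computation gives
$$\tfrac12\partial_s\|r\|^2+d\|\nabla r\|^2\le2C_1r_0\|r\|\|\nabla r\|\le\tfrac d2\|\nabla r\|^2,$$
and the remaining claims follow. ∎

## 4 Derivation of the mean-field equations

Let $g_0(x,y)$ be a real initial profile with $\operatorname{div}_yg_0=0$ whose mean $m_0=\Pi g_0$ is solenoidal in $x$. The basic example is $g_0=m_0(x)$, which has no small scales at all. We assume:

**(S)** *For every $x\in\mathbb T$, the solution $\mathcal W(g_0(x))$ is a stable cell flow.*

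Over times of order $\varepsilon$ the cells evolve independently. Over times of order one their means drift. We therefore make the ansatz
$$V(t,x)=\mathcal W\big(g_0(x)+a(t,x)\big)(t/\varepsilon)\in H,\qquad a(t,x)\in\mathbb R^6.\tag{4.1}$$
Averaging (2.2) over $y$ and dropping terms of order $\varepsilon$ gives
$$\partial_ta+M_x\big[\Phi(t/\varepsilon,x,a)\big]=0,\qquad a|_{t=0}=0,\tag{4.2}$$
where $\Phi(s,x,a)=\Pi Q(W(s),W(s))$ with $W=\mathcal W(g_0(x)+a)$.

To obtain an autonomous system, the cells have to forget their initial state, and the flux must have a time average. This is our second assumption.

**(B)** *There are an open set $\mathcal O\subset\mathbb R^6$ containing $m_0(\mathbb T)$ and a real analytic family $\mathcal O\ni m\mapsto W_m\in X$ of stable cell flows with $\Pi W_m=m$ such that*
$$\lim_{s\to\infty}\|\mathcal W(g_0(x))(s)-W_{m_0(x)}(s)\|=0\qquad\text{for all }x\in\mathbb T,$$
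*and such that the following limit exists for all $m\in\mathcal O$:*
$$\overline\Phi(m)=\lim_{S\to\infty}\frac1S\int_0^S\Pi Q(W_m(s),W_m(s))\,ds .$$

For $m=m_0+a$, equation (4.2) then formally becomes
$$\partial_tm+M_x\overline\Phi(m)=0,\qquad m|_{t=0}=m_0.\tag{4.3}$$
Write $m=(U,B)$ and $W_m=m+(u',b')$. Then (4.3) is (1.2), where $\mathcal R$ and $\mathcal E$ are the averages over $s$ and $y$ of $u'\otimes u'-b'\otimes b'$ and $u'\times b'$.

## 5 The functional analytic set-up

For a Banach space $E$ and $\sigma\ge0$, let $\mathcal A_\sigma(E)$ consist of the functions $g:\mathbb T\to E$ with
$$\|g\|_\sigma=\sum_{k\in\mathbb Z^3}e^{\sigma|k|}\|g_k\|_E<\infty.$$
They extend holomorphically to $|\operatorname{Im}x|<\sigma$. Conversely, a periodic function which is bounded and holomorphic on a wider strip belongs to $\mathcal A_\sigma(E)$.

Let $\lambda\ge1$, $0<T\le1$ and $\mu\ge\lambda T$. The space $Y_\mu$ consists of the functions $v$ with $v_k\in C([0,T],H)$ and
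$$\|v\|_{Y_\mu}=\sum_{k}\ \sup_{0\le t\le T}e^{(\mu-\lambda t)|k|}\|v_k(t)\|<\infty.$$
The supremum is taken inside the sum, as in [6]. We use the same symbol for scalar, vector and matrix valued functions, including those independent of $y$.

The following facts are immediate, with constants independent of $\lambda$ and $T$. Products are bounded on $Y_\mu$, and so is $h\mapsto\int_0^th\,dt'$. A multiplier of polynomial growth in $k$ maps $Y_\mu$ to $Y_{\mu'}$ if $\mu'<\mu$. We have $\sup|v^\sharp|\le C\|v\|_{Y_\mu}$. Finally, $\int_0^t|k|e^{-\lambda|k|(t-t')}dt'\le1/\lambda$ gives
$$\Big\|\int_0^tM_xh\,dt'\Big\|_{Y_\mu}\le\frac C\lambda\|h\|_{Y_\mu}.\tag{5.1}$$

A bounded linear operator $J$ on $X$ is called *causal* if, for every $s$, the restriction of $Jh$ to $[0,s]$ depends only on that of $h$. It then acts on each $C([0,s],H)$. Extending $h$ by a constant beyond $s$ shows that
$$\|(Jh)(s)\|\le\|J\|_{\mathcal L(X)}\sup_{s'\le s}\|h(s')\|.\tag{5.2}$$

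## 6 Main results

The first theorem allows any bounded time dependence of the force.

**Theorem 6.1.** *Let $\sigma_0>0$, let $g_0\in\mathcal A_{\sigma_0}(H)$ be as in §4, and assume (S). Then there are $\sigma_1,\lambda,\delta_0,C>0$ with the following properties.*

*For every $\varepsilon$, problem (4.2) has a solution $a^\varepsilon$ on $[0,\sigma_1/\lambda]$ which is analytic in $x$. Let $V$ be the corresponding approximation (4.1).*

*Let $0<\sigma\le\sigma_1$, and let $g\in\mathcal A_\sigma(H)$ be real, with $g^\sharp$ solenoidal and*
$$\delta:=\varepsilon+\|g-g_0\|_\sigma\le\delta_0.$$
*Then the solution $w^\varepsilon$ of (1.1) with initial value $g^\sharp$ exists on $[0,\sigma/\lambda]$, and*
$$\sup_{0\le t\le\sigma/\lambda}\ \sup_{x\in\mathbb T}|w^\varepsilon(t,x)-V^\sharp(t,x)|\le C\delta.\tag{6.1}$$

Data with $\delta=O(\varepsilon)$ always exist. If $g_0=m_0$, take $g=g_0$. In general, apply the multiplier $P(n+\varepsilon k)$ to $g_0$ and use that $|P(n+\theta)-P(n)|\le C|\theta|$ for $n\ne0$.

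**Theorem 6.2.** *Assume in addition (B). Then the constants in Theorem 6.1 can be chosen such that the mean-field system (4.3) has a solution $m$ on $[0,\sigma_1/\lambda]$, analytic in $x$, and*
$$\sup_{x\in\mathbb T}\big|w^\varepsilon(t,x)-W_{m(t,x)}(t/\varepsilon,x/\varepsilon)\big|\le C\big(\delta+\omega(\varepsilon)+e^{-ct/\varepsilon}\big),\qquad0\le t\le\sigma/\lambda.\tag{6.2}$$
*Here $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. If the $W_m$ are steady, or periodic in $s$ with a common period, then $\omega(\varepsilon)=O(\varepsilon)$. In particular, $w^\varepsilon\to m$ weakly-∗ in $L^\infty((0,\sigma/\lambda)\times\mathbb T)$ as $\delta\to0$.*

**Corollary 6.3.** *Assume (3.3). Let $f$ be steady, or periodic in time, or almost any realization of a stationary ergodic process. Then there is a deterministic flux $\overline\Phi$ on $\mathbb R^6$ such that (S) and (B) hold for every real analytic solenoidal $g_0=m_0(x)$. Hence the solutions of (1.1) with $w^\varepsilon(0)=m_0$ converge, on an $\varepsilon$-independent time interval and in the sense of Theorem 6.2, to a solution of (1.2).*

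Stability can be dropped if we are allowed to choose the initial data.

**Theorem 6.4.** *Let $f$ be steady, and let $W_m$, with $m$ in an open set $\mathcal O\subset\mathbb R^6$, be a real analytic family of nondegenerate steady cell flows with $\Pi W_m=m$. Put $\overline\Phi(m)=\Pi Q(W_m,W_m)$, and let $m_0:\mathbb T\to\mathcal O$ be analytic and solenoidal. Then there are $T,C,\varepsilon_0>0$, an analytic solution $m$ of (4.3) on $[0,T]$, and for each $\varepsilon\le\varepsilon_0$ a solution $w^\varepsilon$ of (1.1) with*
$$\sup_{0\le t\le T}\ \sup_{x\in\mathbb T}|w^\varepsilon(t,x)-W_{m(t,x)}(x/\varepsilon)|\le C\varepsilon.$$

**Remark 6.5.** The proofs apply without change to the Navier–Stokes equations, obtained by deleting $b$. Stability and nondegeneracy then refer to the velocity alone. This justifies the nonlinear AKA equation $\partial_tU+\operatorname{div}(U\otimes U+\mathcal R(U))+\nabla p=0$ at fixed Reynolds number.

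## 7 Proof of Theorems 6.1 and 6.2

### 7.1 Outline

The error $R=v-V$ solves a quadratic equation with linear part $I+2\mathcal K^\varepsilon Q(V,\cdot)$. In an unweighted norm, the inverse of this operator can be of size $e^{ct/\varepsilon}$. We show that in $Y_\sigma$ it is bounded uniformly in $\varepsilon$.

Two facts are used. First, $\mathcal K^\varepsilon-\mathcal K_0^\varepsilon$ has norm $O(1/\lambda)$. Second, by (S) the linearized cell problem has a bounded causal inverse, and a decreasing weight does not increase the norm of a causal operator. So $\lambda$ can be made large without affecting this inverse.

In §7.2–§7.5 all constants are independent of $\varepsilon$, $\sigma$ and $\lambda$.

### 7.2 The linearized cell problem

**Lemma 7.1.** *Let $W$ be a stable cell flow.*

(i) *The operator $I+2\mathcal KQ(W,\cdot)$ has a bounded inverse on $X$.*

(ii) *There are $\delta_1,\gamma,C>0$ such that any two complex solutions $W',W''$ of (2.3) which have the same mean and lie within distance $\delta_1$ of $W$ in $X$ satisfy $\|W'(s)-W''(s)\|\le Ce^{-\gamma s}$.*

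*All constants depend only on $\nu,\eta,C_s,\gamma_s$ and a bound for $\|W\|_X$.*

**Proof.** (i) The equation $v+2\mathcal KQ(W,v)=h$ is a Volterra equation with a kernel of size $(s-s')^{-1/2}$. It therefore has a unique solution on every bounded interval, cf. [13, §7.1]. The function $r=v-h$ is solenoidal, has mean zero, and solves
$$\partial_sr=D\Delta_yr-2M_yQ(W,r)-2M_yQ(W,h),\qquad r(0)=0.$$
Let $\mathcal U(s,s')$ be the evolution operator of (3.1). On $[j,j+1]$ we have $r(s)=\mathcal U(s,j)r(j)+r_j(s)$, where $r_j$ solves the same inhomogeneous equation with $r_j(j)=0$. The singular Grönwall inequality gives $\|r_j(s)\|\le C\|h\|_X$ on that interval, uniformly in $j$. Since
$$r(j)=\sum_{i<j}\mathcal U(j,i+1)\,r_i(i+1),$$
stability yields $\|r\|_X\le C\|h\|_X$.

(ii) The function $r=e^{\gamma s}(W'-W'')$ solves
$$r+\mathcal K_\gamma Q(W'+W'',r)=e^{\gamma s}S_0(s)r(0),$$
where $\mathcal K_\gamma$ has the kernel $e^{\gamma s}K_0(s)$. By (A.1), $\|\mathcal K_\gamma-\mathcal K\|\le C\gamma$ for small $\gamma$. So for small $\gamma$ and $\delta_1$, the operator on the left is invertible on $X$ by (i). The right-hand side is bounded for $\gamma\le d$, because $\Pi r(0)=0$. By uniqueness for Volterra equations, $r$ is the bounded solution. ∎

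By (i), the analytic implicit function theorem applies to (2.4). Hence the maps
$$\phi\mapsto\mathcal W(\phi)\in X,\qquad\phi\mapsto\big(I+2\mathcal KQ(\mathcal W(\phi),\cdot)\big)^{-1}\in\mathcal L(X)$$
are holomorphic near the initial value of any stable cell flow. The local branches agree by uniqueness for (2.3). The inverse is causal by uniqueness for Volterra equations.

By (S) and the compactness of $g_0(\mathbb T)$, both maps are bounded on a complex neighborhood of $g_0(\mathbb T)$ in $H$. We choose $\rho>0$ and $0<\sigma_1\le\min(1,\sigma_0/4)$ so small that $g_0(x)+a$ lies in this neighborhood for all $(x,a)$ in
$$\Omega=\{(x,a)\in\mathbb C^3\times\mathbb C^6:\ |\operatorname{Im}x|<3\sigma_1,\ \max_i|a_i|<\rho\}.$$
Then $\mathcal W(g_0(x)+a)$ and $\Phi(\cdot,x,a)$ are bounded and holomorphic on $\Omega$, so Lemma A.2 applies to them. Moreover,
$$J(x):=\big(I+2\mathcal KQ(\mathcal W(g_0(x)),\cdot)\big)^{-1}\quad\text{belongs to }\mathcal A_{\sigma_1}(\mathcal L(X)).\tag{7.1}$$
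Its Fourier coefficients $J_k$ are integrals of causal operators, and hence causal.

### 7.3 Local existence for the mean-field system

Let $T=\sigma_1/\lambda$. We write (4.2) as
$$a=-\int_0^tM_x\Phi[a]\,dt',\qquad\Phi[a](t,x)=\Phi(t/\varepsilon,x,a(t,x)).\tag{7.2}$$
Take $\lambda$ large. By (5.1) and Lemma A.2, the right-hand side maps the ball of radius $\rho/2$ in $Y_{2\sigma_1}$ into itself. On this ball it has Lipschitz constant at most $1/2$ in each of the norms $Y_\mu$, $\sigma_1\le\mu\le2\sigma_1$. It also preserves real functions. We obtain a real solution with $\|a^\varepsilon\|_{Y_{2\sigma_1}}\le C/\lambda$.

Define $V$ by (4.1), and put
$$q=Q(V,V),\qquad V_0(t,x)=\mathcal W(g_0(x))(t/\varepsilon).$$
By Lemma A.2 and $\partial_ta^\varepsilon=-M_x\Pi q$, we have
$$\|V\|_{Y_{2\sigma_1}}+\|q\|_{Y_{2\sigma_1}}+\|\partial_ta^\varepsilon\|_{Y_{3\sigma_1/2}}\le C,\qquad\|V-V_0\|_{Y_{2\sigma_1}}\le C/\lambda.\tag{7.3}$$

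### 7.4 The residual estimates

The residual of $V$ in (2.2) is
$$\operatorname{Res}=V-\mathcal S^\varepsilon g_0+\mathcal K^\varepsilon q-Z^\varepsilon.$$

**Lemma 7.2.** *We have $\|\operatorname{Res}\|_{Y_{\sigma_1}}\le C\varepsilon$.*

**Proof.** The chain rule, applied to each Fourier mode in $y$, gives
$$\varepsilon\partial_tV=D\Delta_yV-M_yq+F(t/\varepsilon)+\varepsilon V_1,\qquad V_1=\partial_a\mathcal W(g_0+a^\varepsilon)(t/\varepsilon)\,\partial_ta^\varepsilon.$$
By (7.3) and Lemma A.2, $\|V_1\|_{Y_{\sigma_1}}\le C$. Since the cell problem conserves the mean, $\Pi V_1=\partial_ta^\varepsilon=-M_x\Pi q$. Duhamel's formula yields
$$\operatorname{Res}=(\mathcal S_0^\varepsilon-\mathcal S^\varepsilon)g_0+(\mathcal K^\varepsilon-\mathcal K_0^\varepsilon)q+\int_0^tS_0\Big(\frac{t-t'}\varepsilon\Big)V_1(t')\,dt'.\tag{7.4}$$
Put $q_k^*(t)=\sup_{t'\le t}\|q_k(t')\|$, and define $V_{1,k}^*$ in the same way.

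**a)** The mean of (7.4) is
$$\Pi\operatorname{Res}_k(t)=\big(I-e^{-\varepsilon D|k|^2t}\big)\Pi g_{0,k}+\int_0^t\big(e^{-\varepsilon D|k|^2(t-t')}-I\big)M(k)\Pi q_k(t')\,dt'.$$
It is bounded by $C\varepsilon\big(|k|^2\|g_{0,k}\|+|k|^3q_k^*(t)\big)$.

**b)** We apply $\Pi^\perp$ to the three terms in (7.4). The first is bounded by $C\varepsilon|k|\|g_{0,k}\|$, by (A.2). The third is bounded by $C\varepsilon V_{1,k}^*(t)$, since $\|\Pi^\perp S_0(s)\|\le e^{-ds}$.

If $|\varepsilon k|\le1/2$, then (A.3) bounds the second term by $C\varepsilon|k|q_k^*(t)$. If $|\varepsilon k|>1/2$, then (A.2) bounds it by $C|k|q_k^*(t)\le2C\varepsilon|k|^2q_k^*(t)$.

**c)** Altogether,
$$\|\operatorname{Res}_k(t)\|\le C\varepsilon\Big((1+|k|)^3\big(\|g_{0,k}\|+q_k^*(t)\big)+V_{1,k}^*(t)\Big).$$
We multiply by the decreasing weight $e^{(\sigma_1-\lambda t)|k|}$, take the supremum over $t$ and sum over $k$. The claim follows from (7.3). ∎

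### 7.5 The error estimates

Now let $T=\sigma/\lambda$. The bounds above remain true after restriction to $[0,T]$ and passage to the weaker norm $Y_\sigma$. The function $v=V+R$ solves (2.2) if and only if
$$LR=\mathcal S^\varepsilon(g-g_0)-\operatorname{Res}-\mathcal K^\varepsilon Q(R,R),\qquad L=I+2\mathcal K^\varepsilon Q(V,\cdot).\tag{7.5}$$

**a) Comparison of the Duhamel operators.** Substitute $t-t'=\varepsilon s$ and put $\theta=\varepsilon k$. In the weighted supremum norm, $\mathcal K^\varepsilon-\mathcal K_0^\varepsilon$ acts on the $k$-th mode with norm at most
$$\int_0^\infty e^{-\lambda|\theta|s}\,\|K_\theta(s)-K_0(s)\|\,ds.$$
This vanishes for $k=0$. For $k\ne0$ it is at most $\int_0^\infty C|\theta|e^{-\lambda|\theta|s}ds=C/\lambda$, by (A.2). Together with (A.1) we obtain
$$\|\mathcal K^\varepsilon-\mathcal K_0^\varepsilon\|_{\mathcal L(Y_\sigma)}\le C/\lambda,\qquad\|\mathcal K_0^\varepsilon\|_{\mathcal L(Y_\sigma)}+\|\mathcal K^\varepsilon\|_{\mathcal L(Y_\sigma)}\le C.\tag{7.6}$$

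**b) Inversion of the uncoupled problem.** Let $L_0=I+2\mathcal K_0^\varepsilon Q(V_0,\cdot)$. For fixed $x$, and in the time $s=t/\varepsilon$, its inverse is $J(x)$. In terms of Fourier coefficients this means
$$(L_0^{-1}h)_k=\sum_lJ_{k-l}h_l .$$
For $0\le t'\le t\le T$ we have
$$e^{(\sigma-\lambda t)|k|}\le e^{\sigma_1|k-l|}\,e^{(\sigma-\lambda t')|l|}.$$
Combining this with (5.2) gives
$$e^{(\sigma-\lambda t)|k|}\|(L_0^{-1}h)_k(t)\|\le\sum_le^{\sigma_1|k-l|}\|J_{k-l}\|_{\mathcal L(X)}\sup_{t'\le T}e^{(\sigma-\lambda t')|l|}\|h_l(t')\|.$$
Thus $L_0$ is invertible on $Y_\sigma$, and
$$\|L_0^{-1}\|_{\mathcal L(Y_\sigma)}\le\|J\|_{\sigma_1}.$$
By (7.1) the right-hand side is finite. It does not depend on $\lambda$ or $\varepsilon$.

**c) Conclusion.** By (7.3) and (7.6), the operator
$$L-L_0=2(\mathcal K^\varepsilon-\mathcal K_0^\varepsilon)Q(V,\cdot)+2\mathcal K_0^\varepsilon Q(V-V_0,\cdot)$$
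has norm at most $C/\lambda$. We now fix $\lambda$ so large that $L$ is invertible with $\|L^{-1}\|\le2\|J\|_{\sigma_1}$.

By Lemma 7.2, the first two terms on the right of (7.5) have norm at most $C\delta$. By (7.6), the third is a bounded quadratic map. For small $\delta_0$, the contraction principle gives a real solution with $\|R\|_{Y_\sigma}\le C\delta$.

Then $w^\varepsilon=(V+R)^\sharp$ solves (2.1) with initial value $g^\sharp$. It is solenoidal because $g^\sharp$ is, and it satisfies (6.1). This proves Theorem 6.1. ∎

### 7.6 From Theorem 6.1 to Theorem 6.2

**a) Loss of memory.** The family $W_m$ has a bounded holomorphic extension to a complex neighborhood of $m_0(\mathbb T)$. By the identity theorem, the extension solves (2.3) and has mean $m$.

Fix $x_0\in\mathbb T$. The constants of Lemma 7.1 for $W_{m_0(x_0)}$ also serve for all its time shifts. By (B) there is an $s_0$ such that $\mathcal W(g_0(x_0))$ stays within $\delta_1/2$ of $W_{m_0(x_0)}$ for $s\ge s_0$. By continuity, both $\mathcal W(g_0(x)+a)$ and $W_{m_0(x)+a}$ stay within $\delta_1$ of it for $s\ge s_0$, provided the complex point $(x,a)$ is close to $(x_0,0)$.

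We apply Lemma 7.1(ii) and cover $\mathbb T$ by finitely many such neighborhoods. If $\sigma_1$ and $\rho$ were chosen small enough in §7.2, this gives
$$\|\mathcal W(g_0(x)+a)(s)-W_{m_0(x)+a}(s)\|\le Ce^{-cs}\qquad\text{on }\Omega.\tag{7.7}$$

**b) The averaged flux.** By Vitali's theorem, the time averages in (B) converge uniformly on a complex neighborhood of $m_0(\mathbb T)$. We may assume that it contains $m_0(x)+a$ for all $(x,a)\in\Omega$. Then $\overline\Phi(m_0(x)+a)$ is holomorphic on $\Omega$. By (7.7), it is the uniform limit of the time averages of $\Phi(s,x,a)$. Put
$$\Psi(s,x,a)=\int_0^s\big(\Phi(s',x,a)-\overline\Phi(m_0(x)+a)\big)\,ds',\qquad\omega(\varepsilon)=\varepsilon\sup_{s\le1/\varepsilon}\ \sup_\Omega|\Psi|.$$
Then $\omega(\varepsilon)\to0$. In the steady or periodic case $\Psi$ is bounded, so that $\omega(\varepsilon)=O(\varepsilon)$.

**c) Averaging.** Let $T=\sigma_1/\lambda$. Since $\overline\Phi(m_0+a)$ obeys the same bound as $\Phi$, §7.3 gives a solution $m=m_0+a$ of (4.3), and $a$ satisfies the same bounds as $a^\varepsilon$. In the notation of Lemma A.2,
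$$\int_0^t\big(\Phi[a]-\overline\Phi(m)\big)\,dt'=\varepsilon\Psi[a]-\varepsilon\int_0^t(\partial_a\Psi)[a]\,\partial_ta\,dt'.$$
The right-hand side is $O(\omega(\varepsilon))$ in $Y_{3\sigma_1/2}$. So $a$ solves (7.2) up to an error $O(\omega(\varepsilon))$ in $Y_{\sigma_1}$. The contraction property yields
$$\|a^\varepsilon-a\|_{Y_{\sigma_1}}\le C\omega(\varepsilon).$$
Together with (6.1) and (7.7), this proves (6.2).

Finally, $W_{m(t,x)}(s,y)$ has the mean $m(t,x)$ in $y$ and is Lipschitz in $x$, uniformly in the other variables. This implies the weak-∗ convergence. ∎

**Proof of Corollary 6.3.** Lemma 3.1 gives (S). It remains to verify (B).

Let $f$ be periodic in time. For each $m$, the period map is a contraction on the set of real solenoidal $\phi$ with $\Pi\phi=m$ and $\|\Pi^\perp\phi\|\le r_0$. Its fixed point satisfies $\|\Pi^\perp\phi\|<r_0$ and depends analytically on $m$ by the implicit function theorem. The corresponding periodic flows $W_m$ satisfy (B) by Lemma 3.1 and §7.2. If $f$ is steady, they are steady by uniqueness.

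In the ergodic case take $W_m=\mathcal W(m)$, and regard $f$ as a process on the whole time axis. By Lemma 3.1, the solutions which start from $m$ at time $-S$ converge as $S\to\infty$. The limit is a measurable function of $f$ which commutes with time shifts, so it is stationary and ergodic. The flow $W_m$ approaches it exponentially. By Birkhoff's theorem, almost surely $\overline\Phi(m)$ exists and is deterministic for all rational $m$. The continuity of $m\mapsto W_m\in X$ extends this to all $m$. ∎

## 8 Proof of Theorem 6.4

For an unstable cell flow, Lemma 7.1 is not available. Instead we construct an approximation with an exponentially small residual, which survives the growth $e^{Ct/\varepsilon}$ for a short time. This strategy is known from analytic WKB theory [8, 18]. The norm below is a variant of the formal norms of [2].

### 8.1 The improved approximation ansatz

The operator $GM_y$ gains one derivative, and $GF\in H^4(\mathbb T_y)$. So by (3.2), $W_m$ is analytic with values in $H^4$, and $I+2GM_yQ(W_m,\cdot)$ is invertible on $H^4$. We fix $\sigma>0$ such that
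$$W^0:=W_{m_0(\cdot)}\in\mathcal A_\sigma(H^4),\qquad J^0:=\big(I+2GM_yQ(W^0,\cdot)\big)^{-1}\in\mathcal A_\sigma(\mathcal L(H^4)).$$

Let $N^\varepsilon$ be the multiplier with symbol $(M(n+\varepsilon k)-M(n))/\varepsilon$. This symbol is bounded by $C|k|$, and $\Pi N^\varepsilon=M_x\Pi$. The differential form of (2.2) is the case $z=\varepsilon$ of
$$z\partial_tv=D(\Delta_y+2z\nabla_x\cdot\nabla_y+z^2\Delta_x)v-(M_y+zN^\varepsilon)Q(v,v)+F.\tag{8.1}$$
We keep $\varepsilon$ fixed in $N^\varepsilon$ and solve (8.1) by a formal series
$$v=\sum_{j,l\ge0}z^jt^lv_{jl}(x,y).$$
Applying $\Pi$ and $\Pi^\perp$ shows that (8.1) follows from
$$v=m_0+G\big(F-M_yQ(v,v)\big)+\mathcal P(v),\tag{8.2}$$
where
$$
\begin{aligned}
\mathcal P(v)={}&\int_0^t\big(zD\Delta_x\Pi v-M_x\Pi Q(v,v)\big)\,dt'\\
&+G\big(-z\partial_tv+2zD\nabla_x\cdot\nabla_yv+z^2D\Delta_xv-zN^\varepsilon Q(v,v)\big).
\end{aligned}
$$

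Let $0<\kappa\le1$, $\tau=\kappa\sigma$ and $\varrho=\kappa^2\sigma$. Let $\mathfrak B$ be the Banach space of formal series with norm
$$\|v\|_{\mathfrak B}=\sum_{j,l,p\ge0}\ \sum_k\ c_{jlp}\,|k|^p\,\|v_{jl,k}\|_{H^4},\qquad c_{jlp}=\frac{\varrho^j\tau^l\sigma^p\,l!}{(j+l+p)!}.$$
On series independent of $z$ and $t$, this is the norm of $\mathcal A_\sigma(H^4)$.

Write $j=j_1+j_2$, $l=l_1+l_2$ and $p=p_1+p_2$. The inequality $\binom p{p_1}\binom l{l_1}\le\binom{j+l+p}{j_1+l_1+p_1}$ is equivalent to
$$\binom p{p_1}c_{jlp}\le c_{j_1l_1p_1}\,c_{j_2l_2p_2}.$$
Hence $Q$ and multiplication by $J^0$ are bounded on $\mathfrak B$, uniformly in $\kappa$. Moreover,
$$(l+1)c_{j+1,l,p}=\kappa\,c_{j,l+1,p},\qquad c_{j+1,l,p}=\kappa^2c_{j,l,p+1},\qquad\frac{c_{j,l+1,p}}{l+1}=\kappa\,c_{j,l,p+1}.$$
So the operators $z\partial_t$, $z|\nabla_x|$ and $\int_0^t|\nabla_x|\,dt'$ have norm at most $\kappa$ on $\mathfrak B$. Consequently, $\mathcal P$ is the sum of a linear and a quadratic map, both of norm $O(\kappa)$.

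With $v=W^0+R$, equation (8.2) becomes
$$R=J^0\big(-GM_yQ(R,R)+\mathcal P(W^0+R)\big).$$
For small $\kappa$, independent of $\varepsilon$, the contraction principle gives a real solution with $\|R\|_{\mathfrak B}\le C\kappa$.

Write $v=\sum_jz^jv^{(j)}(t)$. Since $(j+l+p)!\le3^{j+l+p}j!\,l!\,p!$, each $v^{(j)}$ is holomorphic for $|t|<\tau/3$, and
$$\|v^{(j)}(t)\|_{\mathcal A_{\sigma/3}(H^4)}\le C\,C_2^j\,j!,\qquad C_2=3/\varrho.\tag{8.3}$$
The leading term $v^{(0)}$ does not depend on $\varepsilon$. It solves (3.2) with
$$m=m_0-\int_0^tM_x\Pi Q(v^{(0)},v^{(0)})\,dt',$$
and it lies within $C\kappa$ of $W^0$. For small $\kappa$, local uniqueness of the branch gives $v^{(0)}=W_m$. Thus $m$ is an analytic solution of (4.3).

### 8.2 The residual estimates

Put
$$j_*=\lfloor(eC_2\varepsilon)^{-1}\rfloor,\qquad V=\sum_{j\le j_*}\varepsilon^jv^{(j)}.$$
By (8.3), the $j$-th term is bounded by $Ce^{-j}$, and for $j\ge1$ also by $C\varepsilon e^{-j}$. Hence $V=W_m+O(\varepsilon)$ in $\mathcal A_{\sigma/3}(H^4)$.

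We insert $V$ into (8.1) with $z=\varepsilon$. All orders up to $j_*$ cancel, and at most $Cj_*^2$ terms remain. Each of them is a derivative of $\varepsilon^jv^{(j)}$ with $j\ge j_*-1$, or a multiplier of order one applied to $\varepsilon^{j+j'}Q(v^{(j)},v^{(j')})$ with $j+j'\ge j_*$. By Cauchy's estimates in $t$ and $x$, the residual is at most
$$Cj_*^2e^{-j_*}\le Ce^{-c/\varepsilon}\qquad\text{in }\mathcal A_0(H),\text{ for }|t|\le\tau/6.\tag{8.4}$$

We also need $V^\sharp(0)$ to be almost solenoidal. Let $\varphi$ have the Fourier coefficients $\varphi_{k,n}=(I-P(n+\varepsilon k))V_{k,n}$. We distinguish three cases.

* For $n=0$, equation (8.2) gives $\operatorname{div}_x\Pi v=\int_0^tzD\Delta_x\operatorname{div}_x\Pi v\,dt'$. So $\operatorname{div}_x\Pi v^{(j)}=0$ for all $j$, and $\varphi_{k,0}=0$.
* The modes with $|\varepsilon k|>1/2$ contribute at most $Ce^{-\sigma/(6\varepsilon)}$, by analyticity.
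* For the remaining modes we have $|n+\varepsilon k|\ge1/2$. Up to the residual, they satisfy $\varepsilon\partial_t\varphi_{k,n}=-D|n+\varepsilon k|^2\varphi_{k,n}$. Integrating from $t=-\tau/6$ to $t=0$ and using (8.4) shows that they contribute at most $Ce^{-c/\varepsilon}$.

Therefore $\|\varphi(0)\|_0\le Ce^{-c/\varepsilon}$.

### 8.3 The error estimates

Let $w^\varepsilon$ solve (1.1) with the solenoidal initial value $(V(0)-\varphi(0))^\sharp$. Let $E(t)$ be the norm of $w^\varepsilon(t)-V^\sharp(t)$ in the algebra $\mathcal A_0(\mathbb C^6)$. We use Duhamel's formula and the bound $|\xi|e^{-\varepsilon d|\xi|^2t}\le C(\varepsilon t)^{-1/2}$. As long as $E\le1$ and $t\le\tau/6$, this gives
$$E(t)\le Ce^{-c/\varepsilon}+C\int_0^t\frac{E(t')}{\sqrt{\varepsilon(t-t')}}\,dt'.$$
Since $\int_0^\infty(\varepsilon t)^{-1/2}e^{-\Lambda t/\varepsilon}dt=\sqrt{\pi/\Lambda}$, we obtain $E(t)\le2Ce^{(\Lambda t-c)/\varepsilon}$ for a large constant $\Lambda$. Theorem 6.4 follows with $T=\min(\tau/6,c/(2\Lambda))$. ∎

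## 9 Discussion

### 9.1 ABC forcing and α-quenching

Let
$$u_*(y)=(\sin y_3+\cos y_2,\ \sin y_1+\cos y_3,\ \sin y_2+\cos y_1),\qquad f=\nu Au_*,\quad A>0.$$
Since $\operatorname{curl}u_*=u_*$, the pair $W_*=(Au_*,0)$ is a steady cell flow with mean zero. It is degenerate only if $-1/A$ is an eigenvalue of the compact operator $2GM_yQ((u_*,0),\cdot)$. Every bounded interval contains only finitely many such $A$. For all other $A$, however large, Theorem 6.4 applies to mean fields with values in an $\varepsilon$-independent neighborhood of zero.

For small $A$, Corollary 6.3 applies to mean fields of any size, and the flux can be computed. The energy estimate in Lemma 3.1 gives $W_m=m+A(u^1,b^1)+O(A^2)$, uniformly in $m$, where $(u^1,b^1)$ solves the cell problem linearized about $m$. Its nonzero Fourier coefficients have $|n|=1$ and are
$$u^1_n=\frac{\nu(\eta+iU\cdot n)}{\chi_n}\,u_{*,n},\qquad b^1_n=\frac{i\nu B\cdot n}{\chi_n}\,u_{*,n},$$
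with $\chi_n=(\nu+iU\cdot n)(\eta+iU\cdot n)+(B\cdot n)^2$. Using $i\,\overline{u_{*,n}}\times u_{*,n}=-n/2$, we find
$$\mathcal E_j(U,B)=-\frac{A^2\nu^2\eta\,B_j}{(\nu\eta-U_j^2+B_j^2)^2+(\nu+\eta)^2U_j^2}+O(A^3).\tag{9.1}$$
For $U=0$, the kinematic coefficient $-A^2/\eta$ is thus reduced by the factor $(1+B_j^2/(\nu\eta))^{-2}$. This is a quenching law of the type derived formally in [10].

### 9.2 Failure of the approximation without analyticity

We keep this force, with $A$ small. The profile $g_0=W_*$ satisfies (S) and (B), and the approximation is $V=W_*$.

**Proposition 9.1.** *For sufficiently small $A>0$ there are $\ell\in\mathbb N$, $c_1,\Lambda>0$ and a real, solenoidal, $2\pi\ell$-periodic trigonometric polynomial $\beta$ with the following property. Let $1/\varepsilon\in\ell\mathbb N$ and $0<h<1/2$. Then the solution of (1.1) with initial value $(Au_*,h\beta)(x/\varepsilon)$ satisfies*
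$$\sup_x|w^\varepsilon(t,x)-W_*(x/\varepsilon)|\ge c_1\qquad\text{for some }t\le\Lambda\varepsilon\log(1/h).$$

**Proof.** We work in the variables $(s,y)$ on the torus of side $2\pi\ell$.

**a)** Following [3, 17], we show that $\mathcal Ib=\eta\Delta b+A\operatorname{curl}(u_*\times b)$ has an unstable eigenvalue. We look for an eigenfunction $e^{i\vartheta y_3}(B+b'(y))$ with eigenvalue $\vartheta\zeta$, where $B\in\mathbb C^2\times\{0\}$ and $b'\in H$ has mean zero. With $\nabla_\vartheta=\nabla+i\vartheta e_3$, the mean-zero part of the eigenvalue equation is
$$(\vartheta\zeta-\eta\nabla_\vartheta\cdot\nabla_\vartheta)b'=A\,\Pi^\perp\nabla_\vartheta\times\big(u_*\times(B+b')\big).$$
For small $A$ and $\vartheta$ and bounded $\zeta$, a Neumann series gives $b'$. It is linear in $B$ and analytic in $(\vartheta,\zeta)$. Put $\alpha(\vartheta,\zeta)B=A\,\Pi(u_*\times b')$. The mean part of the equation, divided by $\vartheta$, is the $2\times2$ system
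$$(\zeta+\eta\vartheta)B=ie_3\times\alpha(\vartheta,\zeta)B.$$
At $\vartheta=0$ the map $\alpha$ is independent of $\zeta$. By the computation leading to (9.1), it equals $-(A^2/\eta)I+O(A^3)$. The determinant of the system therefore has a simple root $\zeta=A^2/\eta+O(A^3)$.

This root persists for $\vartheta=1/\ell$ with $\ell$ large, and gives an eigenvalue with positive real part. The eigenfunction is solenoidal, because its divergence is annihilated by the invertible operator $\vartheta\zeta-\eta\Delta$.

**b)** On solenoidal $L^2$ fields, $\mathcal I$ is sectorial with compact resolvent. Choose a vertical line in the right half-plane which is free of spectrum and has spectrum to its right. Let $b=b_++b_-$ be the corresponding decomposition. For a sufficiently large $S$ there is a $\Theta\ge4$ with
$$\|e^{S\mathcal I}b_+\|_{L^2}\ge\Theta\|b_+\|_{L^2},\qquad\|e^{S\mathcal I}b_-\|_{L^2}\le\tfrac14\Theta\|b_-\|_{L^2}.$$

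The induction equation is linear in $b$. If $|u-Au_*|\le c_1$ during a time interval of length $S$, its propagator differs from $e^{S\mathcal I}$ by at most $Cc_1$ in $\mathcal L(L^2)$. For small $c_1$, the propagator therefore preserves the cone $\|b_-\|_{L^2}\le\|b_+\|_{L^2}$ and at least doubles $\|b_+\|_{L^2}$ on it.

By density, we can choose $\beta$ in the interior of this cone. As long as $|w-W_*|\le c_1$, the solution exists and satisfies $\|b(jS)\|_{L^2}\ge c\,2^jh$. This is incompatible with $|b|\le c_1$ once $j\ge C\log(1/h)$. ∎

Let $K$ bound the lengths of the wave vectors of $\beta$, and consider the profile $g(x,y)=(Au_*(y),h\beta(x/\varepsilon))$. Then $\|g-g_0\|_\sigma\le Che^{K\sigma/\varepsilon}$. Two choices of $h$ are of interest.

For $h=e^{-(K+1)\sigma/\varepsilon}$ we have $\delta\to0$, but the error reaches $c_1$ by the time $\Lambda(K+1)\sigma$. So the time $\sigma/\lambda$ in Theorem 6.1 is optimal up to the value of $\lambda$.

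For $h=\exp(-1/(\varepsilon|\log\varepsilon|))$ the perturbation tends to zero in every Gevrey norm $\sum_ke^{\sigma|k|^p}\|g_k\|$ with $0<p<1$. The error reaches $c_1$ by the time $\Lambda/|\log\varepsilon|$, which tends to zero. So the analytic norm in Theorem 6.1 cannot be replaced by a weaker Gevrey norm or by a Sobolev norm.

### 9.3 What is not covered

Our results are local in time and do not describe the saturated state of a dynamo. They require a spatially periodic force, and they exclude chaotic cell flows. Proposition 9.1 concerns the uniform error estimate. It does not decide whether the weak limit still solves (1.2) after the instability has developed.

## A Some technical estimates

**Lemma A.1.** *For $s>0$ and $\theta\in\mathbb R^3$, the following bounds hold in the operator norm of $H$:*
$$\|S_\theta(s)\|\le1,\qquad\|K_\theta(s)\|\le Cs^{-1/2},\qquad\|K_0(s)\|\le Cs^{-1/2}e^{-cs},\tag{A.1}$$
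$$\|K_\theta(s)-K_0(s)\|+\|\Pi^\perp(S_\theta(s)-S_0(s))\|\le C|\theta|,\tag{A.2}$$
$$\|\Pi^\perp(K_\theta(s)-K_0(s))\|\le C|\theta|e^{-cs}\qquad\text{if }|\theta|\le\tfrac12.\tag{A.3}$$

**Proof.** It suffices to bound the symbols. Estimate (A.1) follows from $|M(\xi)|\le C|\xi|$, from $M(0)=0$, and from $|n|\ge1$ for $n\ne0$.

For $\xi\ne0$ we have
$$\big|\nabla_\xi\big(e^{-D|\xi|^2s}M(\xi)\big)\big|\le C(1+|\xi|^2s)e^{-d|\xi|^2s}\le Ce^{-d|\xi|^2s/2},\qquad\big|\nabla_\xi e^{-D|\xi|^2s}\big|\le\frac C{|\xi|}.$$
So the first symbol is globally Lipschitz, uniformly in $s$. This bounds the first term in (A.2).

If $n\ne0$ and $|\theta|\le1/2$, then $|\xi|\ge1/2$ on the segment from $n$ to $n+\theta$. This gives (A.3) and bounds the second term in (A.2). For $|\theta|>1/2$, that term is at most $2\le4|\theta|$. ∎

**Lemma A.2.** *Let $\Omega$ be as in §7.2, let $T=\sigma_1/\lambda$ and $\sigma_1\le\mu\le2\sigma_1$. Let $\Gamma:\Omega\to C([0,1/\varepsilon],H)$ be holomorphic, periodic in $x$ and bounded by $\Gamma_0$. For $a=a(t,x)$ put*
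$$\Gamma[a](t,x)=\Gamma(x,a(t,x))(t/\varepsilon).$$
*If $a$ and $\tilde a$ have norm at most $\rho/2$ in $Y_\mu$, then*
$$\|\Gamma[a]\|_{Y_\mu}+\|(\partial_a\Gamma)[a]\|_{Y_\mu}\le C\Gamma_0,\qquad\|\Gamma[a]-\Gamma[\tilde a]\|_{Y_\mu}\le C\Gamma_0\|a-\tilde a\|_{Y_\mu},$$
*where $C$ depends only on $\sigma_1$ and $\rho$.*

**Proof.** Expand $\Gamma=\sum_{k,\iota}\Gamma_{k\iota}e^{ik\cdot x}a^\iota$ with $\iota\in\mathbb N_0^6$. By Cauchy's estimates,
$$\sup_s\|\Gamma_{k\iota}(s)\|\le\Gamma_0e^{-3\sigma_1|k|}\rho^{-|\iota|}.$$
The norm of $Y_\mu$ is submultiplicative when one factor is scalar and independent of $y$. Hence
$$\|\Gamma[a]\|_{Y_\mu}\le\Gamma_0\sum_{k,\iota}e^{-\sigma_1|k|}2^{-|\iota|}.$$
The other two bounds follow in the same way, with an additional factor $2|\iota|/\rho$ in the sum. ∎
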